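\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.75cm,vmargin=2.9cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcq}{\mathcal{Q}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
\title{Yamabe minimizers on manifolds with edge-cone singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the theorem of Aubin and Schoen extends to closed $n$-manifolds with cone angle $2\pi\beta<2\pi$ along a submanifold of codimension two. Let $m$ be the least vanishing order, along the edge, of the Weyl tensor multiplied by the distance to the edge. Through an analysis of a linearized equation on the singular sphere, we prove that the strict Aubin inequality holds, and a Yamabe minimizer exists, whenever $n\ge 2m+4$. This covers all non-umbilic edges in dimensions $n\ge4$. We then show that the full theorem is false in every dimension. Minimizers can fail to exist for every angle if $n=3$, and for all small angles and every $m$ with $n<2m+4$ if $n\ge4$.
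\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a closed connected manifold of dimension $n\ge3$, $\Sigma\subset M$ a non-empty closed submanifold of codimension two, and $\beta\in(0,1)$. The Euclidean cone $\R^n_\beta$ of angle $2\pi\beta$ is $\R^2\times\R^{n-2}$ with the metric
\[g_\beta=dr^2+\beta^2r^2d\theta^2+|dy|^2,\qquad r\ge0,\ \theta\in\R/2\pi\mathbb Z,\ y\in\R^{n-2}.\]
We call a tensor \emph{regular} if its components in the coframe $(dr,\beta r\,d\theta,dy^i)$ are smooth in $(r,\theta,y)$ up to $r=0$. A regular function is \emph{admissible} if it is independent of $\theta$ at $r=0$. A regular symmetric $2$-tensor is \emph{admissible} if its components at $r=0$ are those of a tensor $\kappa(y)(dr^2+\beta^2r^2d\theta^2)+w_{il}(y)dy^idy^l$. An \emph{edge-cone metric} of angle $2\pi\beta$ is a smooth metric $g$ on $M\setminus\Sigma$ which is admissible and positive definite up to $r=0$ in suitable coordinates near each point of $\Sigma$. This is the notion of Atiyah and LeBrun \cite{AL}, except that we allow terms of order $r$ and require smoothness in $r$.

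The Yamabe problem on $(M,g)$ consists in finding a minimizer for
\[Y(M,g)=\inf_{u\in H^1(M)\setminus\{0\}}\frac{E_g(u)}{\|u\|_{2^*}^2},\qquad E_g(u)=\int_{M\setminus\Sigma}\big(a|\nabla u|^2+R_gu^2\big)dv_g,\]
where $a=\frac{4(n-1)}{n-2}$, $2^*=\frac{2n}{n-2}$ and $R_g$ is the scalar curvature. A minimizer gives a conformal metric of constant scalar curvature on $M\setminus\Sigma$.

On smooth manifolds, Aubin \cite{Au} and Schoen \cite{Sc} solved the problem by showing that the Yamabe constant is smaller than $Y(\S^n)=n(n-1)|\S^n|^{2/n}$ unless the manifold is conformally a sphere. Following work of Akutagawa and Botvinnik \cite{AB}, Akutagawa, Carron and Mazzeo \cite{ACM} extended Aubin's existence criterion to stratified spaces, and Mondello \cite{Mo} computed its threshold for edges. Together, their results give
\begin{equation}\label{eq_Aubin}
Y(M,g)\le Y_\beta:=\beta^{2/n}Y(\S^n),
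\end{equation}
and a minimizer exists if the inequality is strict. Equality holds for the singular sphere $\S^n_\beta$, the conformal compactification of $\R^n_\beta$. This leaves the question whether \eqref{eq_Aubin} is strict in all other cases, and whether a minimizer always exists.

For isolated singularities much is known. Viaclovsky \cite{Vi} found $4$-orbifolds on which the problem has no solution, while Freguglia and Malchiodi \cite{FM} obtained the strict inequality for conical points under generic assumptions. For edges, Akutagawa and Mondello \cite{AM} classified the minimizers on $\S^n_\beta$ when $\beta<1$, and proved that there are none when $\beta\ge2$. If $1/\beta$ is an integer and $g$ lifts smoothly to the local branched covers, one can use the local test functions of the smooth and equivariant problems \cite{Au,HV2,Br,Mad}. Beyond this orbifold case, we know of no local criterion for the strict inequality along an edge. Nor do we know of an earlier edge-cone metric with $\beta<1$ and no minimizer.

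Let $W_g$ be the Weyl tensor. For $p\in\Sigma$, let $m(p)\in\{0,1,\dots,\infty\}$ be the supremum of the integers $m$ such that
\[d_g(x,\Sigma)\,|W_g(x)|=O\big(d_g(x,p)^m\big)\quad\text{as }x\to p.\]
Our first result says that the local half of the classical theorem survives for every angle.

\begin{thm}\label{thm_ex}
Let $g$ be an edge-cone metric of angle $2\pi\beta\in(0,2\pi)$. If $n\ge2m(p)+4$ at some point $p\in\Sigma$, then $Y(M,g)<Y_\beta$, and $Y(M,g)$ is attained.
\end{thm}

\noindent The hypothesis holds if $n\ge4$ and the edge has a non-umbilic point, which is an open and dense condition; see Remark \ref{rmk_umb}. It also holds if $n\ge6$ and $|W_g|$ does not tend to zero at $\Sigma$.

Our second result answers the question negatively in every dimension. It also shows that the condition $n\ge2m(p)+4$ is optimal for small angles.

\begin{thm}\label{thm_non}
Let $M=\S^{n-2}\times\S^2$ and $\Sigma=\S^{n-2}\times\{\textnormal{point}\}$.
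\begin{enumerate}
\item If $n=3$, then for every $\beta\in(0,1)$ there is an edge-cone metric of angle $2\pi\beta$ for which $Y(M,g)=Y_\beta$ and no minimizer exists.
\item If $n\ge4$, there is $\beta_n>0$ such that the same is true for all $\beta\in(0,\beta_n]$. Moreover, $\min_\Sigma m$ can be prescribed to be $\infty$ or any integer $m$ with $n<2m+4$.
\end{enumerate}
\end{thm}

We add two remarks on the method and on the scope of the results.

\begin{rmk}
The proof of Theorem \ref{thm_ex} starts from an idea of Kim, Musso and Wei \cite{KMW} for the boundary Yamabe problem; see also Marques \cite{Mar} and the recent papers \cite{GKMW}. In low dimensions, the bubble alone does not give the required sign to the second-order term. They split the solution of the linearized equation into an explicit function with free parameters and a remainder, and discard the remainder by the sign of the second variation. The same difficulty occurs at a non-umbilic edge when $\beta$ is close to $1$, and we use the same splitting in \eqref{eq_split}.

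We need infinitely many parameters, which we choose by polynomial algebra in the spirit of Khuri, Marques and Schoen \cite{KMS}. As in the work of Brendle \cite{Br}, only the transverse-traceless part of the metric perturbation remains at the end. The new difficulty is that, for $\beta>\frac12$, this part may be unbounded and of infinite energy at the edge. Its sign therefore cannot be read off by integration by parts. Lemmas \ref{lemma_TT} and \ref{lemma_Hardy} deal with this point.
\end{rmk}

\begin{rmk}
In Theorem \ref{thm_non}, a $2$-sphere crosses the edge exactly once. The examples were suggested by the breaking of cosmic strings on black holes \cite{EHKT}. They are smooth orbifolds if $1/\beta$ is an integer and either $n=3$ or $m=\infty$. We do not decide whether such examples exist for null-homologous edges, or for $n\ge4$ and $\beta$ close to $1$. The theorem concerns minimizers and does not exclude solutions of higher energy.
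\end{rmk}

The paper is arranged as follows.
\begin{itemize}
\item[-] Section \ref{sec_pre} contains a normal form for the metric and the expansion of the energy.
\item[-] In Section \ref{sec_lin}, we introduce the linearized equation and the explicit tensors used to study it.
\item[-] In Section \ref{sec_quant}, we estimate the second-order term of the energy.
\item[-] Sections \ref{sec_ex} and \ref{sec_non} prove Theorems \ref{thm_ex} and \ref{thm_non}, respectively.
\item[-] Appendix \ref{sec_app} establishes the normal form.
\end{itemize}

\medskip\noindent\textbf{Notations.}

\smallskip\noindent - We write $x=(r,\theta,y)$ and $|x|^2=r^2+|y|^2$. Functions on $\R^n_\beta$ and on $\R^n$ are identified through these coordinates, and $dx$ is the Lebesgue measure of $\R^n$.

\smallskip\noindent - We set $F_g(u)=E_g(u)-Y_\beta\|u\|_{2^*}^2$. The symbol $\|\cdot\|$ without subscript is the $L^2$-norm.

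\smallskip\noindent - $W'(H)$ is the linearization of the Weyl tensor at $g_\beta$ in the direction $H$. A \emph{TT-tensor} is a trace-free and divergence-free symmetric $2$-tensor. Also, $\Delta=\dv\nabla$.

\smallskip\noindent - The positive constants $c$ and $C$ may change from one occurrence to the next.

\section{Preliminaries}\label{sec_pre}
\subsection{Metric expansion and conformal coordinates}
Let $\nabla$ be the connection of $g_\beta$. If $T$ is regular, so is $r\nabla T$. If $T$ is admissible, then $\nabla T$ is itself regular, because the boundary value of $T$ is parallel along the $\theta$-circles. If in addition $T=O(|x|^d)$, Taylor's formula gives $|\nabla T|+r|\nabla^2T|=O(|x|^{d-1})$.

In particular, $rW_g$ and $rR_g$ are regular. Bounded vector fields have no flux through the edge, so $E_g$ is conformally covariant under admissible factors.

\begin{lemma}\label{lemma_conf}
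Suppose that $n\ge4$ and $m(p)<\infty$. After an admissible conformal change and a change of the coordinates $(r,\theta,y)$ near $p$, we have $g=g_\beta e^h$, where $h$ is admissible and trace-free, and
\[h=H+O(|x|^{d+1}),\qquad W'(H)\ne0.\]
The components of $H$ are homogeneous in $(r,y)$ of degree $d$, and $1\le d\le m(p)+1$.
\end{lemma}
\noindent The proof is given in Appendix \ref{sec_app}.

\begin{rmk}\label{rmk_umb}
Choose coordinates with $g=g_\beta$ at $r=|y|=0$. Let $\pi(\theta)$ be the trace-free part of $\pa_rg_{il}$ there. We say that $p$ is non-umbilic if $\pi\not\equiv0$. Up to a nonzero constant factor, the trace-free part of $r(W_{\theta i\theta l}-W_{rirl})$, in the orthonormal frame, tends to $\pi+\beta^{-2}\pi''$ at $p$. The operator $1+\beta^{-2}\pa_\theta^2$ is injective on the circle. Hence $m(p)=0$ at a non-umbilic point.
\end{rmk}

\subsection{Bubbles in the Euclidean cone}
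Write $F_0=F_{g_\beta}$. For $u\in D^{1,2}(\R^n)$,
\begin{equation}\label{eq_F0}
\beta^{-1}F_0(u)=\Big[a\int_{\R^n}|\nabla u|^2dx-Y(\S^n)\|u\|^2_{L^{2^*}(\R^n)}\Big]+a(\beta^{-2}-1)\Theta(u),
\end{equation}
where $\Theta(u)=\int r^{-2}(\pa_\theta u)^2dx$. Thus $F_0\ge0$, with equality exactly for the \emph{bubbles}
\[V(x)=\alpha\big(\lambda^2+|x-y_0|^2\big)^{-\frac{n-2}2},\qquad\alpha\in\R,\ \lambda>0,\ y_0\in\{r=0\}.\]
Hardy's inequality with pole on the edge passes from $\R^n$ to $\R^n_\beta$ in the same way. We will often use that, for Lipschitz functions with $\sum\chi_l^2=1$,
\begin{equation}\label{eq_IMS}
\sum_lE_g(\chi_lu)=E_g(u)+a\sum_l\int|\nabla\chi_l|^2u^2,\qquad\|u\|_{2^*}^2\le\sum_l\|\chi_lu\|_{2^*}^2.
\end{equation}
For completeness, we recall the proof of the criterion of \cite{ACM,Mo}.

\begin{lemma}\label{lemma_crit}
Inequality \eqref{eq_Aubin} holds. If it is strict, then $Y(M,g)$ is attained.
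\end{lemma}
\begin{proof}
Since $|R_g|\le C/r$ and $\Delta r=1/r$ in the model, integration by parts gives $\int|R_g|u^2\le\delta\|\nabla u\|^2+C_\delta\|u\|^2$ for every $\delta>0$. Truncated bubbles concentrating at a point of $\Sigma$ then yield \eqref{eq_Aubin}. By \eqref{eq_F0} and \eqref{eq_IMS}, we also have $(Y_\beta-\delta)\|u\|_{2^*}^2\le a\|\nabla u\|^2+C_\delta\|u\|^2$.

Put $Y=Y(M,g)$. A normalized minimizing sequence has a subsequence $u_l\rightharpoonup u$ in $H^1$ for which $\tau=\lim\|u_l-u\|_{2^*}$ exists. With $\sigma=\|u\|_{2^*}$, the Brezis--Lieb lemma gives $\sigma^{2^*}+\tau^{2^*}=1$, and the above estimates give $Y\ge Y\sigma^2+Y_\beta\tau^2$. Hence $Y_\beta\tau^2\le\max\{Y,0\}\tau^2$, which forces $\tau=0$ if $Y<Y_\beta$.
\end{proof}

\subsection{Expansion of the energy}
Let $\mct$ be the space of admissible trace-free symmetric $2$-tensors on $\R^n_\beta$ with bounded support. For $h\in\mct$, let $E_h$ and $F_h$ be the functionals of the metric $g_\beta e^h$. This metric has the same volume form as $g_\beta$. Its scalar curvature is $-\dv\dv e^{-h}$ plus a quadratic form in $\nabla h$ with coefficients analytic in $h$. After one integration by parts, we expand the quadratic form $E_h$ as
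\[E_h=E_0+E_h^1+E_h^2+E_h^3,\]
where $E^1_h$ and $E^2_h$ have degrees $1$ and $2$ in $h$, and $E^3_h$ is the remainder. Set
\[\eta=\sup|h|+\|\nabla h\|_{L^n},\qquad N_u(h)^2=\int\big(|h|^2|\nabla u|^2+|\nabla h|^2u^2\big).\]

\begin{lemma}\label{lemma_exp}
Suppose that $0<\eta\le1$, $u,w\in D^{1,2}(\R^n)$ and $V$ is a bubble. Then
\begin{gather*}
N_w(h)\le C\eta\|\nabla w\|,\qquad|E^1_h(w,w)|\le C\eta\|\nabla w\|^2,\\
E^1_h(V,V)=0,\qquad|E^1_h(V,w)|\le CN_V(h)\|\nabla w\|,\\
|E^2_h(u,w)|+\eta^{-1}|E^3_h(u,w)|\le CN_u(h)N_w(h).
\end{gather*}
\end{lemma}
\begin{proof}
We have $E^1_h(u,w)=-\int\big(a\,h(\nabla u,\nabla w)+\la\dv h,\nabla(uw)\ra\big)$. The first line follows from the H\"older and Sobolev inequalities. A computation shows that $\nabla^2(V^2)-a\,dV\otimes dV$ is a multiple of $g_\beta$, whence $E^1_h(V,V)=0$. The next bound follows from $|x-y_0||\nabla V|\le(n-2)|V|$ and Hardy's inequality. Finally, the integrands of $E^2_h$ and $\eta^{-1}E^3_h$ are bounded by $C(|h||\nabla u|+|\nabla h||u|)(|h||\nabla w|+|\nabla h||w|)$.
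\end{proof}

\section{Linear problems on the singular sphere}\label{sec_lin}
\subsection{The correction term}
Put
\[s=\frac2{1+|x|^2},\qquad U=s^{\frac{n-2}2},\qquad\hat g=s^2g_\beta.\]
This is the metric of $\S^n_\beta$. Away from the edge, the functions
\[z=sre^{\mathrm i\beta\theta},\qquad t=(t_0,\dots,t_{n-2})=(1-s,sy)\]
give a multivalued local isometry to the unit sphere of $\mathbb C\times\R^{n-1}$. From now until the end of Section \ref{sec_quant}, operators and norms refer to $\hat g$ unless otherwise indicated. Tensors in $\mct$ are transferred to $\S^n_\beta$ as endomorphism fields.

Let $\mch$ consist of the functions in $H^1(\S^n_\beta)$ which are $L^2$-orthogonal to $1,t_0,\dots,t_{n-2}$. The second variation
\[B(\psi)=a\int\big(|\nabla\psi|^2-n\psi^2\big)\]
is coercive on $\mch$. Indeed, comparison with the round sphere shows that the Rayleigh quotient is at least $2(n+1)$ for $\theta$-independent functions in $\mch$. For functions of zero $\theta$-average, it is at least $n+\beta^{-2}-1$.

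For $h\in\mct$ and $\psi\in\mch$, define
\[Q(h,\psi)=E^2_h(U,U)+2E^1_h(U,U\psi)+B(\psi).\]
Taylor's formula gives $F_0(U+U\psi)=B(\psi)+o(\|\psi\|_{H^1}^2)$. Hence, by Lemma \ref{lemma_exp},
\begin{equation}\label{eq_FQ}
F_h(U+U\psi)=Q(h,\psi)+O\big(\eta(N_U(h)^2+\|\psi\|_{H^1}^2)\big)+o\big(\|\psi\|_{H^1}^2\big),
\end{equation}
where the last term does not depend on $h$. If $h$ vanishes near the edge, conformal covariance and the second variation of the total scalar curvature \cite[Chapter 4]{Be} yield
\begin{equation}\label{eq_Q}
Q(h,\psi)=-\tfrac14\la(\nabla^*\nabla+2)h,h\ra+\tfrac12\|\dv h\|^2+2\la\dv\dv h,\psi\ra+B(\psi).
\end{equation}

For $h\in\mct$, let $\Psi_h$ minimize $Q(h,\cdot)$ on $\mch$. It is the weak solution in $\mch$ of the linearized equation
\[a(\Delta+n)\Psi_h=\dv\dv h.\]
Set $\mcq(h)=Q(h,\Psi_h)$. This is a quadratic form in $h$, and Lemma \ref{lemma_exp} gives
\begin{equation}\label{eq_Psi}
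\|\Psi_h\|_{H^1}\le CN_U(h),\qquad|\mcq(h)|\le CN_U(h)^2.
\end{equation}
For any splitting $\Psi_h=\Phi+\Xi$ in $\mch$, we have
\begin{equation}\label{eq_split}
\mcq(h)=Q(h,\Phi)-B(\Xi)\le Q(h,\Phi).
\end{equation}
We next construct the functions that will serve as $\Phi$.

\subsection{Explicit eigentensors}
Let $\omega$ be a tensor product of $p$ of the forms $dz,d\bar z,dt_i$. Let $\sigma$ be the number of its factors $dz$ minus the number of its factors $d\bar z$. For an integer $j\ge1$, put $\nu=j/\beta>1$ and
\[\mcp^p_j=\operatorname{span}_{\mathbb C}\big\{z^{\nu-\sigma}q(t)\,\omega:\ q\text{ is a polynomial}\big\}.\]
These tensors are single-valued, depend on $\theta$ through $e^{\mathrm ij\theta}$, and are $O(|z|^{\nu-p})$. Let $\mcp^p_{-j}$ be the conjugate space. Let $\mcp^p_0$ consist of the restrictions of the polynomial $p$-tensors on $\mathbb C\times\R^{n-1}$ that are invariant under rotations of $z$. Set $\mcp^p=\bigoplus_j\mcp^p_j$.

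Let $\Delta_L$ be the Lichnerowicz Laplacian. It equals $\nabla^*\nabla$ on functions, $\nabla^*\nabla+n-1$ on $1$-forms, and $\nabla^*\nabla+2n$ on trace-free symmetric $2$-tensors. On the unit sphere it is the Casimir operator $-\sum_K\mcl_K^2$, where $K$ runs over the standard rotation fields. In particular, it commutes with $\nabla$ and with contractions.

\begin{lemma}\label{lemma_P}
For each $j$, the family $(\mcp^p_j)_p$ is stable under $\nabla$, contractions, and products with elements of the spaces $\mcp_0^{p'}$. For $p\le2$, the following statements hold.
\begin{enumerate}
\item $\mcp^p$ is a dense subspace of $L^2$.
\item $\la\nabla S,T\ra=-\la S,\dv T\ra$ for $S\in\mcp^{p-1}$ and $T\in\mcp^p$, and $\Delta_L$ is symmetric on $\mcp^p$.
\item $\mcp^p$ is spanned by eigentensors of $\Delta_L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For linear functions $\ell,\ell'$ on $\R^{n+1}$, we have $\nabla d\ell=-\ell\hat g$ and $\hat g(d\ell,d\ell')=\text{const}-\ell\ell'$. Together with $\bar z=(1-|t|^2)z^{-1}$, these formulas give the stability.

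(1) Square integrability follows from $\nu>1$. Suppose that an $L^2$-tensor of Fourier mode $j$ is orthogonal to $\mcp^p_j$. Its pointwise product with any element of $\mcp^p_j$ is an integrable function of $t$ orthogonal to all polynomials, and hence vanishes. The elements of $\mcp^p_j$ span each fibre off the edge, so the tensor is zero.

(2) Different modes are orthogonal, and the case $j=0$ is clear. For $j\ge1$, fix the polynomials $q$ and the forms $\omega$, and regard $\nu$ as a real parameter. Each integrand is independent of $\theta$, and equals $|z|^{2\nu-4}$ times a polynomial in $\nu$ with bounded coefficients. Both sides of each identity are therefore analytic in $\nu>1$. They agree for large $\nu$, where no boundary terms occur, and hence for all $\nu>1$.

(3) For $j\ge1$, consider the tensors $z^{\nu-\sigma}q(|z|^2,t)\omega$ on the ambient flat space whose coefficients are homogeneous of a fixed degree. They span a finite-dimensional space. The Casimir operator preserves this space, since it has polynomial coefficients and commutes with dilations and rotations of $z$. It also commutes with restriction to the sphere. The same applies to $j=0$. Thus $\mcp^p$ is a sum of finite-dimensional invariant subspaces, and (3) follows from (2).
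\end{proof}

For an eigenvalue $\lambda$ of $\Delta_L$, we always write $\mu=\lambda-2(n-1)$.

\begin{lemma}\label{lemma_dec}
Let $h\in\mcp^2$ be symmetric and trace-free with $\Delta_Lh=\lambda h$, and put $f=\dv\dv h$. Then $f$ is orthogonal to $1$ and to all $t_i$, and $f=0$ unless $\lambda>n$. Moreover, $h$ is the sum of a TT-eigentensor $T\in\mcp^2$ and the trace-free part of a Lie derivative of $\hat g$, and
\begin{equation}\label{eq_dec}
-\frac\mu4\|h\|^2+\frac12\|\dv h\|^2-\frac{\|f\|^2}{a(\lambda-n)}=-\frac\mu4\|T\|^2.
\end{equation}
The third term is omitted if $f=0$.
\end{lemma}
\begin{proof}
The Hessians of $1$ and $t_i$ are multiples of $\hat g$, which gives the orthogonality. If $f\ne0$, then $\lambda>n$ by the coercivity of $B$. In that case, put
\[\kappa=\frac{(n-1)(\lambda-n)}n,\qquad\phi=\frac f{\kappa\lambda},\qquad h'=\nabla^2\phi+\frac\lambda n\phi\,\hat g.\]
Otherwise put $h'=0$. When $f\neq0$, we have $\dv h'=-\kappa\,d\phi$, $\dv\dv h'=f$ and $\|h'\|^2=\kappa\lambda\|\phi\|^2$. The left-hand side of \eqref{eq_dec} for $h'$ is then
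\[\frac{\kappa\lambda}4\Big(-\mu+2\kappa-\frac{(n-2)\lambda}n\Big)\|\phi\|^2=0.\]

The eigenform $X=\dv(h-h')$ is divergence-free. Hence $\dv\mcl_X\hat g=-\mu X$ and $\|\mcl_X\hat g\|^2=2\mu\|X\|^2$. If $\mu=0$, then $\mcl_X\hat g=0$ and $\|X\|^2=-\frac12\la h-h',\mcl_X\hat g\ra=0$, and we put $h''=0$. Otherwise we put $h''=-\mu^{-1}\mcl_X\hat g$. In both cases $\dv h''=X$, and the left-hand side of \eqref{eq_dec} vanishes for $h''$.

The tensor $T=h-h'-h''$ is TT. The three tensors $T,h',h''$ are mutually orthogonal, and so are their divergences. This proves \eqref{eq_dec}.
\end{proof}

If $1<\nu<2$, the tensor $T$ may grow like $|z|^{\nu-2}$ at the edge, in which case $\nabla T\notin L^2$. We determine the sign of $\mu$ from its less singular components.

\begin{lemma}\label{lemma_TT}
Let $T\in\mcp^2$ be a nonzero TT-tensor with $\Delta_LT=\lambda T$. Then $\mu\ge2$, and
\begin{equation}\label{eq_comp}
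-\Delta\big(T(\nabla\ell,\nabla\ell')\big)=\mu\,T(\nabla\ell,\nabla\ell')
\end{equation}
for all linear functions $\ell,\ell'$. Furthermore, the eigenspaces of $\Delta_L$ in $\mcp^0$, in $\mcp^1$, and in the trace-free symmetric part of $\mcp^2$ are finite-dimensional.
\end{lemma}
\begin{proof}
Using $\nabla d\ell=-\ell\hat g$ and the TT-conditions, we find that the left-hand side of \eqref{eq_comp} equals $((\nabla^*\nabla+2)T)(\nabla\ell,\nabla\ell')$. This proves \eqref{eq_comp}.

To bound $\mu$, we may assume that $T\in\mcp^2_j$. If $j=0$, then $\mu\|T\|^2=\|\nabla T\|^2+2\|T\|^2$. Let $j\ne0$. We claim that the functions $T(\nabla t_i,\nabla t_l)\in\mcp^0_j$ do not all vanish. By \eqref{eq_comp} and the coercivity of $B$, this gives $\mu>n$.

Suppose that they all vanish. The metric $\hat g$ is a warped product with fibre metric $\beta^2|z|^2d\theta^2$, and the $\nabla t_i$ span the horizontal space. Thus $T$ vanishes on pairs of horizontal vectors. Being trace-free, it also satisfies $T(e,e)=0$ for the unit vertical field $e$. For a horizontal field $Z$ independent of $\theta$, it follows that
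\[0=(\dv T)(Z)=e\big(T(e,Z)\big)=\frac{\mathrm ij}{\beta|z|}T(e,Z).\]
Hence $T=0$, a contradiction.

The elements of $\mcp^0$, $\mcp^1$ and $\mcp^2_0$ have square integrable derivatives and satisfy $\la\nabla^*\nabla S,S\ra=\|\nabla S\|^2$. The eigenspaces in these three spaces are finite-dimensional by Rellich's theorem. The claim embeds the TT-eigentensors with nonzero modes into finitely many copies of a scalar eigenspace. Applying $\dv$, whose kernel consists of the TT-tensors, we obtain the last assertion.
\end{proof}

\section{Quantitative analysis of the second-order term}\label{sec_quant}
In this section $n\ge4$. The borderline case $n=2m(p)+4$ requires control of the TT-part with the weight $s^{-1}$, which is singular at the pole of the stereographic projection.

\begin{lemma}\label{lemma_Hardy}
For every finite sum $T=\sum_\lambda T_\lambda$ of TT-eigentensors in $\mcp^2$ with distinct eigenvalues,
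\[\int\frac{|T|^2}s\le C\sum_\lambda\mu\|T_\lambda\|^2,\qquad C=C(n,\beta).\]
\end{lemma}
\begin{proof}
Both sides split over Fourier modes, so we may assume that $T\in\mcp^2_j$. Let $u$ run over the components $T(\nabla\ell,\nabla\ell')$ with $\ell,\ell'\in\{z/\sqrt2,\bar z/\sqrt2,t_0,\dots,t_{n-2}\}$. Then $|T|^2=\sum|u|^2$. Each $u$, or its conjugate, has the form $z^\gamma q(t)$, where $q$ is a polynomial and
\[\gamma\ge\gamma_0:=\min\{0,\beta^{-1}-2\}>-1.\]
We have $-\Delta z^\gamma=\gamma(\gamma+n-1)z^\gamma$ and $\hat g(\nabla|z|,\nabla t_i)=-|z|t_i$. Hence
\begin{equation}\label{eq_ground}
\la-\Delta u,u\ra=\int|z|^{2\gamma}|\nabla q|^2+\gamma(\gamma+n-1)\|u\|^2,
\end{equation}
since the boundary term on $\{|z|=\delta\}$ is $O(\delta^{2\gamma+2})$.

Put $n_\gamma=n+2\gamma\ge n+2\gamma_0>2$. From $s=1-t_0$, we compute
\[\dv\big(|z|^{2\gamma}\nabla\log s\big)=|z|^{2\gamma}\Big(\frac{n_\gamma-2}s-(n_\gamma-1)\Big),\qquad|\nabla\log s|^2\le\frac2s.\]
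Multiply by $|q|^2$ and integrate by parts. The boundary terms vanish at the edge as before, and at the pole because $n_\gamma>2$. The Cauchy--Schwarz inequality and \eqref{eq_ground} yield
\[\int\frac{|u|^2}s\le C\int|z|^{2\gamma}\big(|\nabla q|^2+|q|^2\big)\le C\big(\la-\Delta u,u\ra+n\|u\|^2\big),\]
uniformly in $\gamma\ge\gamma_0$. By \eqref{eq_comp}, the sum of the right-hand sides over all components is $C\sum_\lambda(\mu+n)\|T_\lambda\|^2$. Since $\mu\ge2$, the lemma follows.
\end{proof}

\begin{prop}\label{prop_key}
Let $h\in\mct$, and let $k$ be a smooth TT-tensor for $g_\beta$ with compact support in $\{r>0\}$. Then $\mcq(h)\le0$ and
\[\Big(\int\operatorname{tr}(hk)\,dv_{g_\beta}\Big)^2\le-C\,\mcq(h)\int(1+|x|^2)^{n-1}|k|^2_{g_\beta}\,dv_{g_\beta}.\]
\end{prop}
\begin{proof}
Using logarithmic cut-off functions in $r$, we can approximate $h$ in the norm $N_U$ by tensors that vanish near the edge. By \eqref{eq_Psi}, we may assume that $h$ is such a tensor.

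Let $h_\lambda$ be its orthogonal projection to the $\lambda$-eigenspace in the trace-free symmetric part of $\mcp^2$, which is finite-dimensional. By Lemma \ref{lemma_P}, the corresponding projections of $\Delta_Lh$, $\dv h$ and $\dv\dv h$ are $\lambda h_\lambda$, $\dv h_\lambda$ and $f_\lambda=\dv\dv h_\lambda$. In \eqref{eq_split}, choose the finite sums
\[\Phi=-\sum_{\lambda>n}\frac{f_\lambda}{a(\lambda-n)}\in\mch,\]
and let them exhaust the eigenvalues. Formula \eqref{eq_Q}, Parseval's identity and \eqref{eq_dec} give
\begin{equation}\label{eq_QT}
\mcq(h)\le-\frac14\sum_\lambda\mu\|T_\lambda\|^2\le0,
\end{equation}
where $T_\lambda$ is the TT-part of $h_\lambda$.

The endomorphism field $\hat k=s^{-n}k$ is TT for $\hat g$. It has compact support off the edge, so it is orthogonal to $h_\lambda-T_\lambda$. Therefore
\[\int\operatorname{tr}(hk)\,dv_{g_\beta}=\la h,\hat k\ra=\sum_\lambda\la T_\lambda,\hat k\ra.\]
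Apply the Cauchy--Schwarz inequality with weight $s$ to the partial sums, and use Lemma \ref{lemma_Hardy} and \eqref{eq_QT}. Since $\int s|\hat k|^2dv_{\hat g}=\int s^{1-n}|k|_{g_\beta}^2dv_{g_\beta}$, the result follows.
\end{proof}

\section{The existence result}\label{sec_ex}
\begin{proof}[Proof of Theorem \ref{thm_ex}]
We work on $\R^n_\beta$. Let $h$, $H$ and $d$ be given by Lemma \ref{lemma_conf}. The hypothesis implies $2d\le n-2$.

\medskip\noindent\textsc{Step 1: The second-order term is negative.}
Choose a smooth function $\zeta\ge0$, compactly supported in $\{1<|x|<2,\ r>0\}$, such that $Z=\zeta W'(H)\not\equiv0$. By the symmetries of $Z$, the tensor $k_{AC}=\nabla^B\nabla^DZ_{ABCD}$ is TT. Moreover, $\int\la H,k\ra$ is a nonzero multiple of $\int\zeta|W'(H)|^2$. We normalize $k$ so that $\int\la H,k\ra=1$.

Fix a smooth cut-off function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\delta>0$ and $\ep=2^{-J}$ with $J\in\mathbb N$, define componentwise
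\[h_\ep(x)=\chi(\ep|x|)\,h(\delta\ep x),\qquad K(x)=\sum_{l=0}^{J-1}2^{l(d+2-2n)}k(2^{-l}x).\]
Then $h_\ep\in\mct$, and $K$ is a TT-tensor supported in $\{|x|\le\ep^{-1}\}$. Set
\[\sigma=\sum_{l=0}^{J-1}2^{l(2d+2-n)},\qquad A^2=(\delta\ep)^{2d}\sigma.\]
For fixed $\delta$, we have $A\to0$ and $\ep^{n-2}=o(A^2)$ as $\ep\to0$. If $2d=n-2$, this is because $\sigma=J$. Scaling gives, with constants independent of $\delta$ and $\ep$,
\begin{gather*}
\eta\le C\delta^d,\qquad N_U(h_\ep)\le CA,\\
\int\la h_\ep,K\ra=(1+O(\delta))(\delta\ep)^d\sigma,\qquad\int(1+|x|^2)^{n-1}|K|^2\le C\sigma.
\end{gather*}
Proposition \ref{prop_key} now yields $\mcq(h_\ep)\le-2c_0A^2$ for some $c_0>0$ and all small $\delta$.

Put $w=U\Psi_{h_\ep}$ and $u=U+w$. By \eqref{eq_Psi}, $\|\nabla w\|\le CA$. We fix $\delta$ so small that \eqref{eq_FQ} implies
\[F_{h_\ep}(u)\le-c_0A^2+o(A^2)\quad\text{as }\ep\to0.\]
In view of Lemma \ref{lemma_exp}, we may also assume that $E_{h_\ep}\ge0$.

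\medskip\noindent\textsc{Step 2: Truncation.}
Fix a large integer $L$. By Hardy's inequality, one of the $L$ outermost dyadic annuli of $\{|x|\le\ep^{-1}\}$, say $\mathcal A$, satisfies
\[\int_{\mathcal A}\frac{u^2}{|x|^2}\le\frac{CA^2}L+C_L\ep^{n-2}.\]
Choose $\chi_1^2+\chi_2^2=1$ with $|\nabla\chi_l|\le C/|x|$, where $\chi_1=1$ inside $\mathcal A$ and $\chi_1=0$ outside $\mathcal A$. By \eqref{eq_IMS} and $E_{h_\ep}(\chi_2u)\ge0$,
\[E_{h_\ep}(\chi_1u)\le E_{h_\ep}(u)+\frac{CA^2}L+o(A^2).\]
In addition,
\[\int|\chi_1u|^{2^*}\ge\int|u|^{2^*}-CA^{2^*}-C_L\ep^n=\int|u|^{2^*}-o(A^2).\]
Thus $F_{h_\ep}(\chi_1u)<0$ if $L$ is large and $\ep$ is small.

On the support of $\chi_1$, the metric $g_\beta e^{h_\ep}$ is conformal to a neighborhood of $p$ in $(M,g)$. Hence $Y(M,g)<Y_\beta$, and Lemma \ref{lemma_crit} provides a minimizer.
\end{proof}

\section{The non-existence result}\label{sec_non}
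By \eqref{eq_Aubin}, it suffices to construct metrics for which $F_g(u)>0$ whenever $u\ne0$.

\subsection{Dimension three}
\begin{proof}[Proof of Theorem \ref{thm_non} \textnormal{(1)}]
Put
\[c_1=\frac2{\pi^2}\log\frac1\beta,\qquad\phi_0(r)=\frac{c_1r^2}2,\qquad L=\pi\sqrt{8/c_1}.\]
Given a small $\delta>0$, we interpolate between $\phi_0$ and the constant $\phi_0(\pi)=\log(1/\beta)$. This gives a smooth function $\phi$ on $[0,\pi]$ such that $\phi=\phi_0$ on $[0,\pi-\delta]$, $\phi=\phi_0(\pi)$ near $\pi$, $\phi_0\le\phi\le\phi_0(\pi)$ and $|\phi''|\le C/\delta$. The metric
\[g=d\tau^2+dr^2+\beta^2e^{2\phi}\sin^2r\,d\theta^2,\qquad\tau\in\R/L\mathbb Z,\]
has cone angle $2\pi\beta$ at $r=0$ and is smooth at $r=\pi$.

Let $X$ be the product of $\R/L\mathbb Z$ and the unit $2$-sphere, and let $E_X$ be its energy. All integrals below are taken on $X$. Set
\[v=e^{\phi/2}u,\qquad I(v)=Y(\S^3)\Big(\int e^{-2\phi_0}v^6\Big)^{1/3}.\]
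We have $R_g=2-2\phi''-4\phi'\cot r-2(\phi')^2$. Integrating by parts in $r$, and using $\beta e^\phi\le1$ in the $\theta$-derivative, we obtain
\begin{equation}\label{eq_3d}
\beta^{-1}F_g(u)\ge E_X(v)+2\int\phi''v^2-I(v).
\end{equation}

Write $P(v)=E_X(v)+c_1\int v^2$. Following Hebey and Vaugon \cite{HV1}, we apply \eqref{eq_IMS} with the functions $|\cos(\pi\tau/L)|$ and $|\sin(\pi\tau/L)|$. Each piece lives on a cylinder, which is conformal to a Euclidean annulus. Therefore
\begin{equation}\label{eq_P1}
P(v)\ge Y(\S^3)\|v\|_6^2\ge I(v).
\end{equation}
For functions supported in $\{r\ge\pi/4\}$, this improves to $I\le(1-c)P$, since $\phi_0$ is bounded below there by a positive constant. Applying \eqref{eq_IMS} with a partition that changes on $\{\pi/4<r<\pi/2\}$, we get
\begin{equation}\label{eq_P2}
P(v)+C\int v^2\ge I(v)+c\int_{r>\pi/2}|\nabla v|^2.
\end{equation}
A convex combination of \eqref{eq_P1} and \eqref{eq_P2} gives \eqref{eq_P2} with $C=c_1/2$ and a smaller $c>0$. Inserting this in \eqref{eq_3d}, we find
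\[\beta^{-1}F_g(u)\ge\frac{c_1}2\int v^2+c\int_{r>\pi/2}|\nabla v|^2-\frac C\delta\int_{r>\pi-\delta}v^2.\]
By the H\"older and Sobolev inequalities, the last integral is at most $C\delta^{4/3}\|v\|^2_{H^1(\{r>\pi/2\})}$. The right-hand side is thus positive for all $v\neq0$ once $\delta$ is small.
\end{proof}

\subsection{Higher dimensions}
Let $n\ge4$ and $\beta\le\frac12$. Define $\rho$ by $|z|=\tanh\rho$. The complement of the circle $\{t=0\}$ in $\S^n_\beta$ is conformal to
\[\S^{n-2}\times\big(d\rho^2+\beta^2\sinh^2\rho\,d\theta^2\big).\]
We will keep the region $\Omega=\{\rho<1\}$ and close it up by a cap of size $\beta$.

To prescribe the order $m$, we also perturb the metric. Given an integer $m$ with $n<2m+4$, put $d=m+1$, so that $2d>n-2$ and $d\ge2$. Let
\[h=\delta\,\zeta(|x|)\,r^d\Big(dr^2+\beta^2r^2d\theta^2-\frac2ng_\beta\Big),\]
where the cut-off function $\zeta(|x|)$ equals $1$ near the origin and is supported in a small ball contained in $\{\rho<\frac14\}$. For $m=\infty$, let $h=0$. Let $g_\Omega$ be the product metric on $\Omega$ multiplied by $e^h$.

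If $m<\infty$, then $r|W|=O(r^{d-1})$ along the whole edge. Near the origin, $g_\Omega$ is conformal to the product of $\R^{n-2}$ and a surface of curvature $-\frac12\delta d^2r^{d-2}$ to leading order. Its Weyl tensor is proportional to this curvature. Hence $g_\Omega$ has least vanishing order $m$.

\begin{lemma}\label{lemma_in}
There is $c>0$, depending only on $n$, such that for each $\beta\le\frac12$ and all sufficiently small $\delta$,
\[F_{g_\Omega}(u)\ge c\int_{1/2<\rho<1}\frac{u^2}{(1-\rho)^2}\,dv_{g_\Omega}\qquad\text{for }u\in H^1_0(\Omega).\]
Moreover, $F_{g_\Omega}(u)>0$ unless $u=0$.
\end{lemma}
\begin{proof}
Let $v$ be the function on $\R^n_\beta$ that corresponds to $u$ under the conformal change. Then $F_{g_\Omega}(u)=F_h(v)$, and $v$ vanishes on a fixed solid torus $\mathcal O$. Put $D=F_0(v)$. In the first two steps, all constants depend only on $n$.

\medskip\noindent\textsc{Step 1: Approximation by a bubble.}
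The theorem of Bianchi and Egnell \cite{BE} bounds the bracket in \eqref{eq_F0} from below by a positive multiple of the squared $D^{1,2}(\R^n)$-distance from $v$ to the extremals $\alpha(\lambda^2+|x-x_0|^2)^{-\frac{n-2}2}$, $x_0\in\R^n$. Hence some extremal $\widetilde V$ satisfies
\[\int_{\R^n}|\nabla(v-\widetilde V)|^2dx+\Theta(\widetilde V)\le CD/\beta.\]

Let $V$ be the bubble obtained by projecting the center of $\widetilde V$ to the edge. After a translation, a rotation and a scaling, we may take $\widetilde V=(1+|x-\tau e_1|^2)^{-\frac{n-2}2}$, with $\tau\ge0$ and $e_1$ normal to the edge. Then $\int|\nabla(\widetilde V-V)|^2dx\le C\min\{\tau^2,1\}$, whereas
\[\Theta(\widetilde V)=(n-2)^2\tau^2\int\frac{\sin^2\theta\,dx}{(1+|x-\tau e_1|^2)^n}\ge\frac{c\tau^2}{(1+\tau)^2}.\]
So $\int|\nabla(\widetilde V-V)|^2dx\le C\Theta(\widetilde V)$ in general. Since $\pa_\theta V=0$, another use of \eqref{eq_F0} shows that $w=v-V$ satisfies
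\[\int|\nabla w|_{g_\beta}^2dv_{g_\beta}\le CD.\]
In particular, $D=0$ implies $v=V$, and then $v=0$.

\medskip\noindent\textsc{Step 2: The tail of the bubble.}
Write $V=\alpha(\lambda^2+|x-y_0|^2)^{-\frac{n-2}2}$ and put $b=|\alpha|(1+\lambda^2+|y_0|^2)^{-\frac{n-2}2}$. On $\mathcal O$ we have $|w|=|V|\ge cb$, so Sobolev's inequality gives $\beta b^2\le CD$. On any fixed bounded set,
\begin{equation}\label{eq_tail}
|V|\le Cb\,\xi^{2-n},\qquad|\nabla V|\le Cb\,\xi^{1-n},\qquad\text{where }\xi=\min\{1,|x-y_0|\}\ge\min\{1,r\}.
\end{equation}
The shell $\{\frac12\le\rho\le1\}$ is compact and disjoint from the edge. The integral of $|\nabla v|^2+v^2$ over it is therefore at most $CD$. Since $u=0$ at $\rho=1$, the one-dimensional Hardy inequality bounds the integral in the statement by $CD$.

\medskip\noindent\textsc{Step 3: The perturbation.}
The constants may now depend on $\beta$ and $d$. By \eqref{eq_tail} and $2d>n-2$,
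\[N_V(h)^2\le C\delta^2b^2\int_{|x|\le1}\xi^{2d+2-2n}\,dx\le C\delta^2D.\]
Lemma \ref{lemma_exp} then gives $|F_h(v)-F_0(v)|\le C\delta D$. Thus $F_h(v)\ge D/2$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_non} \textnormal{(2)}]
Fix a smooth concave function $G$ on $(-\infty,\tau_0]$ with $G=\sinh1$ on $(-\infty,1]$ and $G(\tau)=\tau_0-\tau$ near $\tau_0$. The surface $d\tau^2+G^2d\theta^2$ is a capped half-cylinder. Its curvature $K$ is nonnegative and not identically zero. The Poincar\'e inequality on the cap and Hardy's inequality on the cylinder give $c_0>0$ such that
\begin{equation}\label{eq_cap}
\int\big(a|\nabla\varphi|^2+2K\varphi^2\big)\ge c_0\int\Big(|\nabla\varphi|^2+\frac{\varphi^2}{1+\tau^2}\Big)
\end{equation}
for all compactly supported $\varphi$.

Choose a smooth function $\chi$ equal to $1$ for $\tau\le0$ and to $0$ for $\tau\ge1$. With $\tau=(\rho-1)/\beta$, put
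\[G_\beta(\tau)=G(\tau)+\chi(\tau)\big(\sinh(1+\beta\tau)-\sinh1\big).\]
Consider the product of the unit sphere $\S^{n-2}$ and the surface $d\rho^2+\beta^2G_\beta^2d\theta^2$, where $0\le\rho\le1+\beta\tau_0$. It agrees with the previous product on $\Omega$ and is smooth at $\tau=\tau_0$. Let $g$ be obtained from it by replacing the metric on $\Omega$ with $g_\Omega$.

Fix a large $\Lambda$, and let $\beta<1/(2\Lambda+2)$. On $\{\tau\ge-\Lambda-1\}$, the metric $\beta^{-2}g$ is the product of a sphere of radius $\beta^{-1}$ and $d\tau^2+G_\beta^2d\theta^2$. As $\beta\to0$, we have $G_\beta\to G$ smoothly, so these metrics have uniformly bounded geometry. For $\beta$ small and $\varphi$ supported in $\{\tau\ge-\Lambda\}$, it follows that $E_{\beta^{-2}g}(\varphi)$ is at least half of the right-hand side of \eqref{eq_cap}, integrated over the product.

By Sobolev's inequality and scale invariance, $E_g(\varphi)\ge c(\Lambda)\|\varphi\|_{2^*}^2$. Since $Y_\beta\to0$ as $\beta\to0$, we conclude that, for $\beta$ small depending on $n$ and $\Lambda$,
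\begin{equation}\label{eq_out}
F_g(\varphi)\ge\frac12E_g(\varphi)\ge\frac{c_0}4\int\frac{\varphi^2}{\beta^2+(1-\rho)^2}\,dv_g.
\end{equation}

Let $\gamma=0$ for $\tau\le-\Lambda$ and $\gamma=\pi/2$ for $\tau\ge-1$, and let $\gamma$ be affine in $\log|\tau|$ in between. Given $u\in H^1(M)$, set $u_1=u\cos\gamma$ and $u_2=u\sin\gamma$. By \eqref{eq_IMS},
\[F_g(u)\ge F_g(u_1)+F_g(u_2)-\frac C{(\log\Lambda)^2}\int_{-\Lambda<\tau<-1}\frac{u_1^2+u_2^2}{(1-\rho)^2}\,dv_g.\]
Apply Lemma \ref{lemma_in} to $u_1$ and \eqref{eq_out} to $u_2$. The constants in both estimates depend only on $n$. We may thus choose $\Lambda=\Lambda(n)$, then $\beta_n$, and finally $\delta=\delta(\beta,m)$, so that
\[F_g(u)\ge\tfrac12\big(F_g(u_1)+F_g(u_2)\big).\]
The right-hand side is positive unless $u=0$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lemma_conf}}\label{sec_app}
Put $\vt=\beta\theta$, and use the subscripts $r,\vt,i$ for components in the orthonormal frame. Degrees refer to homogeneity in $(r,y)$. Since $0<\beta<1$, the equation
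\begin{equation}\label{eq_ode}
\pa_\vt^2b+b=0
\end{equation}
has no nonzero $2\pi\beta$-periodic solution.

\begin{lemma}\label{lemma_gauge}
Let $n\ge4$, and let $H$ be admissible and homogeneous of degree $d\ge1$. If $W'(H)=0$, then $H=\mcl_Xg_\beta+\phi g_\beta$, where $\phi$ is admissible of degree $d$. The vector field $X$ is regular of degree $d+1$ and has the form
\begin{equation}\label{eq_X}
X=\big(b_1(y)r+O(r^2)\big)\pa_r+\big(b_2(y)+O(r)\big)\pa_\theta+\big(b^i(y)+O(r^2)\big)\pa_{y^i}.
\end{equation}
\end{lemma}
\begin{proof}
On the universal cover of $\{r>0\}$, the linearized Weyl--Schouten theorem provides smooth $X$ and $\phi$ with $H=\mcl_Xg_\beta+\phi g_\beta$. The Hessian of $\phi$ is a constant multiple of the linearized Schouten tensor of $H$. Hence
\[r\,\pa_r^2\phi,\qquad r\,\pa_r(r^{-1}\pa_\vt\phi),\qquad r^{-1}\pa_\vt^2\phi+\pa_r\phi\]
are periodic and smooth up to $r=0$. The first expression shows that $\phi-b\,r\log r$ is smooth up to $r=0$ for some periodic function $b(\vt,y)$. By the third, $b$ solves \eqref{eq_ode}, so $b=0$. By the second, $\pa_\vt\phi=0$ at $r=0$.

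Thus $S=H-\phi g_\beta$ is admissible on the cover. The equation $\mcl_Xg_\beta=S$ includes
\begin{gather*}
2\pa_rX_r=S_{rr},\qquad\pa_rX_i+\pa_iX_r=S_{ri},\qquad r\pa_r(X_\vt/r)+r^{-1}\pa_\vt X_r=S_{r\vt},\\
2(\pa_\vt X_\vt+X_r)=rS_{\vt\vt},\qquad\pa_\vt X_i+r\pa_iX_\vt=rS_{\vt i}.
\end{gather*}
The first two equations show that $X_r$ and $X_i$ are smooth up to $r=0$. In the third, the residue of $\pa_r(X_\vt/r)$ at $r=0$ is $S_{r\vt}-\frac12\pa_\vt S_{rr}=0$. So $X_\vt$ is smooth as well. We may now replace $X$ and $\phi$ by their Taylor terms of degrees $d+1$ and $d$.

The difference between $X$ and its image under the deck transformation is a conformal Killing field of degree $d+1$. It vanishes if $d\ge2$. If $d=1$, it equals $K_v=2\la v,x\ra x-|x|^2v$ for a parallel vector $v$. By the last equation, its tangential part vanishes at $r=0$, so $v$ is normal to the edge. The deck transformation rotates normal vectors by the angle $2\pi\beta\notin2\pi\mathbb Z$. Subtracting $K_{v'}$ for a suitable normal vector $v'$ therefore makes $X$ periodic. The corresponding change of $\phi$ vanishes at $r=0$, and $\phi$ becomes periodic too.

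At $r=0$, the third and fourth equations give $\pa_\vt X_r=X_\vt$ and $\pa_\vt X_\vt=-X_r$. Hence $X_r=X_\vt=0$ there, by \eqref{eq_ode}. The five equations and the admissibility of $S$ then show that, at $r=0$, the functions $\pa_rX_r$, $\pa_rX_\vt$ and $X_i$ are independent of $\vt$, and $\pa_rX_i=0$. This is \eqref{eq_X}.
\end{proof}

\begin{proof}[Completion of the proof of Lemma \ref{lemma_conf}]
Scaling $r$ and changing $y$ linearly, we may assume that $g=g_\beta$ at $r=|y|=0$. Suppose that $g=g_\beta+H+O(|x|^{d+1})$, where $H$ is the Taylor term of degree $d\ge1$. Then $H$ is admissible and $r|W_g|=O(|x|^{d-1})$, so $d\le m(p)+1$.

If $W'(H)=0$, take $X$ and $\phi$ from Lemma \ref{lemma_gauge}. By \eqref{eq_X}, the flow of $X$ has the form
\[(r,\theta,y)\mapsto\big(\tilde b_1(y)r+O(r^2),\ \theta+\tilde b_2(y)+O(r),\ \tilde y(y)+O(r^2)\big),\]
and so it preserves admissibility. Also, $\mcl_X$ raises the vanishing order of a regular tensor by $d$. Pulling $g$ back by the time $-1$ map and multiplying by $e^{-\phi}$, we obtain an admissible metric of the form $g_\beta+O(|x|^{d+1})$.

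Since $m(p)$ is finite and unchanged by these operations, we arrive at $W'(H)\ne0$ after finitely many steps. Finally, we normalize the volume form by an admissible conformal factor and write $g=g_\beta e^h$. This replaces $H$ by its trace-free part and leaves $W'(H)$ unchanged.
\end{proof}

\end{document}
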